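\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\qC}{q\mathbb{C}}
\newcommand{\M}{\mathbf{M}}

\begin{document}

\title{The Exponential Map on $q\mathbb{C}$ from Two Self-Adjoint Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Loring proved that when a class in $K_{0}(A/I)$ comes from a $*$-homomorphism
$\qC\rightarrow A/I,$ its boundary in $K_{1}(I)$ is the class of a unitary
in the unitization of $I,$ with no need for matrices. His proof rests on lifting
a system of $C^{*}$-relations. We give a short proof in which the only things
lifted are two self-adjoint elements, with no relation imposed on the lifts.
If these lifts are $c_{1}$ and $c_{2},$ the unitary is
$e^{2\pi ic_{2}}e^{-2\pi ic_{1}}.$
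\end{abstract}

\maketitle

\section{Introduction}

The easiest boundary to compute in $K$-theory is that of a projection $p$
in a quotient $A/I.$ Since $e^{2\pi ip}$ is the identity, any self-adjoint
lift $c$ of $p$ gives a unitary $e^{2\pi ic}$ in the unitization of $I,$
and this unitary represents $\partial[p].$ Cuntz's algebra \cite{Cuntz}
\[
\qC=\left\{ f\in C_{0}\left((0,1],\M_{2}\right)\mid
f(1)\in\mathbb{C}e_{11}+\mathbb{C}e_{22}\right\}
\]
has no nonzero projections to lift. It does contain different self-adjoint
elements with the same exponential, and we will see that these serve just as well.

We write $\tilde{A}$ for $A$ with a new unit $\one$ adjoined. As in
\cite{Loring-projective}, the generator of $K_{0}(\qC)\cong\mathbb{Z}$ is
taken to be $b=[P_{0}]-[\one],$ where
\[
P_{0}=\left[\begin{array}{cc}
\one-t\otimes e_{11} & \sqrt{t-t^{2}}\otimes e_{12}\\
\sqrt{t-t^{2}}\otimes e_{21} & t\otimes e_{22}
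\end{array}\right]\in\M_{2}\left((\qC)^{\sim}\right).
\]
The main theorem of that paper, \cite[Theorem 3.1]{Loring-projective}, says
that for every $*$-homomorphism $\varphi:\qC\rightarrow A/I$ the class
$\partial(\varphi_{*}(b))$ is represented by a unitary in $\tilde{I}.$

We know of two earlier approaches, both due to Loring. The one in
\cite{Loring-projective} uses orthogonal lifts and a factorization to lift
the image of $P_{0}$ into a linking algebra. It then locates the exponential
of that lift in a linking algebra over $I,$ and moves it into one corner by a
homotopy of embeddings. The lifting step also shows that a certain universal
$C^{*}$-algebra $\mathcal{P}$ is projective. The approach in
\cite[Sections 3 and 4]{Loring-boundary} starts from the projectivity of
$\mathcal{P},$ and computes the boundary after identifying $\mathcal{P}$ with
an ideal in $\mathbb{C}*C_{0}(0,1].$

The proof here needs no relations, linking algebras or free products. We
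write down the unitary as a quotient of two exponentials. To find its class we
enlarge the ideal until each exponential is the boundary of a projection, and
observe that the enlargement is injective on $K_{1}.$

The two elements of $\qC$ that we lift are not new. Up to a change of
parameter, they are the generators of the universal algebra in Manuilov's
description of $K_{0}$ by pairs of positive contractions
\cite[Section 3]{Manuilov}. What we add is their use, together with the
enlargement of the ideal, to prove Loring's theorem.

Section~\ref{sec:logs} describes these elements and Section~\ref{sec:boundary}
proves the theorem. Since $\mathcal{P}$ drops out of the argument, its
projectivity is no longer a by-product. For completeness we give a condensed
form of Loring's proof of that fact in Section~\ref{sec:lifting}, which is
independent of the rest.

From $K$-theory we use the exactness and naturality of the six-term sequence,
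the formula $\partial[p]=[e^{2\pi ic}]$ recalled above, and the isomorphism
$K_{0}(C_{0}((0,1),D))\cong K_{1}(D).$ See \cite[Sections 8.2 and 9.3]{Blackadar}.
Our sign for $\partial$ is that of \cite{Blackadar,Loring-projective}. With the
opposite sign, replace the unitary in Theorem~\ref{thm:main} by its adjoint.

\section{Two Logarithms of One Unitary\label{sec:logs}}

Identify $\mathbb{C}^{2}$ with the diagonal matrices in $\M_{2},$ and let
\[
\rho:\qC\rightarrow\mathbb{C}^{2},\qquad\rho(f)=f(1).
\]
This is a surjective $*$-homomorphism.

\begin{lem}
\label{lem:endpoint}
We have $K_{0}(\ker\rho)=0$ and $\rho_{*}(b)=[e_{22}]-[e_{11}].$
\end{lem}

\begin{proof}
The kernel is $C_{0}((0,1),\M_{2}),$ whose $K_{0}$-group is $K_{1}(\M_{2})=0.$
The off-diagonal entries of $P_{0}$ vanish at $t=1,$ so
\[
\rho_{*}(b)=[\one-e_{11}]+[e_{22}]-[\one]=[e_{22}]-[e_{11}].\qedhere
\]
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma 2.2 and Section 3]{Manuilov}}]
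\label{lem:logs}
There are self-adjoint elements $a_{1}$ and $a_{2}$ of $\qC$ with
\[
\rho(a_{1})=e_{11},\qquad\rho(a_{2})=e_{22},\qquad
e^{2\pi ia_{1}}=e^{2\pi ia_{2}}.
\]
\end{lem}

\begin{proof}
On $(0,\frac{1}{2}]$ let $a_{1}(t)=a_{2}(t)=2te_{11}.$ On $[\frac{1}{2},1]$
let $a_{1}$ stay at $e_{11},$ while $a_{2}$ moves from $e_{11}$ to $e_{22}$
through the projections
\[
a_{2}(t)=\left[\begin{array}{cc}
\sin^{2}\pi t & \sin\pi t\cos\pi t\\
\sin\pi t\cos\pi t & \cos^{2}\pi t
\end{array}\right].
\]
On the first interval the two functions agree. On the second they are
projections, so both exponentials are the identity there.
\end{proof}

\section{Computing the Exponential Map\label{sec:boundary}}

Fix $a_{1}$ and $a_{2}$ as in Lemma~\ref{lem:logs}. Self-adjoint elements
of a quotient always have self-adjoint lifts: take the real part of any lift.

\begin{thm}
\label{thm:main}
Let
\[
0\longrightarrow I\longrightarrow A\stackrel{\pi}{\longrightarrow}B
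\longrightarrow0
\]
be an exact sequence of $C^{*}$-algebras and let $\varphi:\qC\rightarrow B$ be
a $*$-homomorphism. For any self-adjoint lifts $c_{1}$ and $c_{2}$ in $A$ of
$\varphi(a_{1})$ and $\varphi(a_{2}),$ the unitary
\[
u=e^{2\pi ic_{2}}e^{-2\pi ic_{1}}
\]
belongs to $\tilde{I},$ and $\partial(\varphi_{*}(b))=[u]$ in $K_{1}(I).$
\end{thm}

\begin{proof}
The image of $u$ in $\tilde{B}$ is
$\tilde{\varphi}(e^{2\pi ia_{2}}e^{-2\pi ia_{1}})=\one,$ so $u\in\one+I.$

Assume first that $B=\qC$ and $\varphi=\mathrm{id}.$ Let
$J=\ker(\rho\circ\pi).$ We have a commutative diagram with exact rows,
\[
\begin{CD}
0 @>>> I @>>> A @>{\pi}>> \qC @>>> 0\\
@. @V{\iota}VV @| @VV{\rho}V @.\\
0 @>>> J @>>> A @>{\rho\circ\pi}>> \mathbb{C}^{2} @>>> 0,
\end{CD}
\]
where $\iota$ is the inclusion. In the lower row, $c_{j}$ is a self-adjoint lift
of the projection $e_{jj}.$ If $\partial'$ is the exponential map of that row,
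then naturality and Lemma~\ref{lem:endpoint} give, in $K_{1}(J),$
\[
\iota_{*}\partial(b)=\partial'\rho_{*}(b)
=\partial'[e_{22}]-\partial'[e_{11}]
=[e^{2\pi ic_{2}}]-[e^{2\pi ic_{1}}]=\iota_{*}[u].
\]
Since $J/I\cong\ker\rho,$ the first group in the exact sequence
\[
K_{0}(J/I)\longrightarrow K_{1}(I)\stackrel{\iota_{*}}{\longrightarrow}K_{1}(J)
\]
is zero. Thus $\iota_{*}$ is injective and $\partial(b)=[u].$

In general, apply this case to the pullback
\[
E=\left\{ (a,f)\in A\oplus\qC\mid\pi(a)=\varphi(f)\right\} ,
\]
which maps onto $\qC$ with kernel $I\oplus0\cong I,$ and to the lifts
$(c_{j},a_{j})$ of $a_{j}.$ The coordinate map $E\rightarrow A$ is the identity
on $I,$ induces $\varphi$ on the quotients, and sends $(c_{j},a_{j})$ to
$c_{j}.$ By naturality, $\partial(\varphi_{*}(b))=[u].$
\end{proof}

A natural map $[\qC,B]\rightarrow[C_{0}(0,1),I]$ implementing $\partial$ was
obtained in \cite{Loring-boundary} from the projectivity of $\mathcal{P}.$
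Since $*$-homomorphisms $C_{0}(0,1)\rightarrow I$ correspond to unitaries in
$\one+I,$ the formula for $u$ gives such a map as well.

\begin{cor}
Up to homotopy through unitaries in $\one+I,$ the unitary $u$ depends only on
the homotopy class of $\varphi.$ Its homotopy class is natural for morphisms
of short exact sequences.
\end{cor}

\begin{proof}
The self-adjoint lifts of $\varphi(a_{j})$ form a convex set, so the choice of
lifts does not affect the homotopy class of $u.$ Given a homotopy
$\qC\rightarrow C([0,1],B),$ the same construction for the surjection
$C([0,1],A)\rightarrow C([0,1],B)$ produces the required path of unitaries.
Finally, a morphism of exact sequences takes self-adjoint lifts to self-adjoint
lifts.
\end{proof}

\section{Lifting Relations\label{sec:lifting}}

Loring's algebra $\mathcal{P}$ is universal for elements $h,$ $k$ and $x$
subject to
\begin{equation}
hk=0,\qquad0\leq\left[\begin{array}{cc}
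\one-h & x^{*}\\
x & k
\end{array}\right]\leq1.\label{eq:relations}
\end{equation}
The orthogonal lifts and the cut-off function in the next proof are his. The
only change is that inequality (\ref{eq:dominate}) and one hereditary subalgebra
replace the factorization of $x$ and the lemmas on linking algebras.

\begin{thm}[{\cite[Theorem 3.4]{Loring-projective}}]
If $\pi:A\rightarrow B$ is a surjective $*$-homomorphism, every solution of
\textup{(\ref{eq:relations})} in $B$ lifts to a solution in $A.$ That is,
$\mathcal{P}$ is projective.
\end{thm}

\begin{proof}
Let $T$ be the matrix in (\ref{eq:relations}) and let
$e=\operatorname{diag}(\one,0).$ From $T^{2}\leq T$ we get
\begin{equation}
(T-e)^{2}\leq T-Te-eT+e=\operatorname{diag}(h,k).\label{eq:dominate}
\end{equation}
In particular $h$ and $k$ are positive. Let $c$ be a self-adjoint lift of $h-k.$
Since $hk=0,$ its positive and negative parts $c_{+}$ and $c_{-}$ lift $h$ and
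$k.$ Put
\[
m=\operatorname{diag}(c_{+},c_{-}),\qquad H=\overline{m\M_{2}(A)m}.
\]
The image of $H$ in $\M_{2}(B)$ is the hereditary subalgebra generated by
$\operatorname{diag}(h,k).$ By (\ref{eq:dominate}) it contains the self-adjoint
element $T-e,$ which therefore has a self-adjoint lift $d$ in $H.$

As $e$ commutes with $m,$ the sum $\mathbb{C}e+H$ is a $C^{*}$-algebra in which
$H$ is an ideal. The function $g(\lambda)=\min(1,\max(0,\lambda))$ fixes $0$
and $1,$ so $g(e+d)$ lies in $e+H.$ It is a positive contraction lifting
$g(T)=T.$ Hence it has the form in (\ref{eq:relations}) for lifts $h',$ $k'$
and $x'$ of $h,$ $k$ and $x,$ with $h'\in\overline{c_{+}Ac_{+}}$ and
$k'\in\overline{c_{-}Ac_{-}}.$ Since $c_{+}c_{-}=0,$ we have $h'k'=0.$
\end{proof}

\end{document}
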